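\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\dd}{\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\gm}{\mathrm g}
\newcommand{\hm}{\mathrm h}
\newcommand{\Ric}{\operatorname{Ric}}

\newtheorem{mainthm}{\sc Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Circle quotients and Ricci flow]{Circle quotients that lose positive sectional curvature under Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bettiol and Krishnan that positive sectional curvature on $S^4$ and $\C P^2$ can be lost under Ricci flow. The initial metrics are explicit circle quotients built from convex hypersurfaces, so their positivity requires no estimates. The argument localizes, and applies to every closed positively curved manifold of dimension at least four.
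\end{abstract}
\maketitle

\section{Introduction}

Applications of the Ricci flow $\frac{\partial}{\partial t}\gm(t)=-2\Ric_{\gm(t)}$ often begin with a curvature inequality that persists along the flow. Positive sectional curvature ($\sec>0$) is such an inequality on closed $3$-manifolds, as shown by Hamilton~\cite{Ham82}. Bettiol and Krishnan~\cite[Thm.~A]{BK23} proved that this fails on $S^4$ and $\C P^2$. The purpose of this note is to give a short proof of their theorem, in the following form:

\begin{mainthm}\label{thmA}
Each of $S^4$ and $\C P^2$ carries real-analytic cohomogeneity one metrics with $\sec>0$ whose Ricci flow has sectional curvatures of both signs at some later time.
\end{mainthm}

Earlier, loss of $\sec\geq0$ had been found by Ni~\cite{Ni04} for submersion metrics on noncompact manifolds, and by Bettiol and Krishnan~\cite{BK19} for Grove--Ziller metrics~\cite{GZ00} on closed $4$-manifolds. Homogeneous metrics that lose $\sec>0$ exist in dimensions $6$, $7$, $12$, $13$, and $24$, see \cite{BW07,CW15,GAZ}, but not on compact rank one symmetric spaces, by recent work of DeVito, Gonz\'alez-\'Alvaro, and Zarei~\cite{DGZ}. The latter paper lists these five dimensions and dimension $4$ as the only ones with known examples. Our argument takes place at a single point, and so it also yields:

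\begin{mainthm}\label{thmB}
If a closed manifold of dimension $n\geq4$ admits a metric with $\sec>0$, then it admits one whose Ricci flow has sectional curvatures of both signs at some later time.
\end{mainthm}

We keep the outline of \cite{BK23}: find a limit $\gm_0$ of metrics with $\sec>0$ that has a flat plane whose curvature initially decreases under the flow, and then use continuous dependence on the initial metric. As in \cite{BK19}, this plane is tangent to a totally geodesic surface. In \cite{BK23}, the limit $\gm_0$ is a Grove--Ziller metric, and most of the work goes into approximating it by metrics with $\sec>0$, using expansions of the curvature operator and the Finsler--Thorpe trick. We neither use nor reprove that approximation theorem, since a different choice of $\gm_0$ makes it unnecessary.

Namely, consider the hypersurfaces
\begin{equation}\label{eq:Sigma}
(1-s)|z|^6+s|z|^2+|w|^2=1,\qquad z\in\C^2,\quad w\in\R \ \text{ or }\ w\in\C.
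\end{equation}
For $0<s\leq1$, they are strictly convex spheres of dimension $4$ or $5$, so the circle quotients $S^4=(S^4\times S^1)/S^1$ and $\C P^2=S^5/S^1$ have $\sec>0$ by the formulas of Gauss and O'Neill. For $s=0$, both quotients agree to high order, at one point, with the quotient of the \emph{flat} manifold $\C^2\times S^1$. The only computation needed is that of the Ricci tensor of this last quotient along a plane.

Section~\ref{sec:prelim} recalls standard facts on circle quotients and Ricci flow. The computation just mentioned is made in Section~\ref{sec:model}, and the initial metrics are constructed in Section~\ref{sec:metrics}. Both theorems are deduced in Section~\ref{sec:proof}. Section~\ref{subsec:general} is used only for Theorem~\ref{thmB}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Circle quotients}
Let $S^1$ act freely and isometrically on a Riemannian manifold $N$, with action field $V$. The quotient metric, for which $\pi\colon N\to N/S^1$ is a Riemannian submersion, is given by
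\begin{equation}\label{eq:quotient}
|\pi_*X|^2=|X|^2-\frac{\langle X,V\rangle^2}{|V|^2},\qquad X\in TN.
\end{equation}
Since $V$ is a Killing field, horizontal fields $X,Y$ satisfy $\langle[X,Y],V\rangle=-2\langle\nabla_XV,Y\rangle$. Thus, if they are orthonormal, O'Neill's formula~\cite{ON66} reads
\begin{equation}\label{eq:oneill}
\sec_{N/S^1}(\pi_*X\wedge\pi_*Y)=\sec_N(X\wedge Y)+\frac{3\,\langle\nabla_XV,Y\rangle^2}{|V|^2}.
\end{equation}
In particular, $\sec>0$ passes from $N$ to $N/S^1$.

Now let $S^1$ act isometrically, possibly with fixed points, on $(\Sigma,\hm)$, and let $\varepsilon>0$. The diagonal action on $(\Sigma\times S^1,\hm+\varepsilon^{-1}\dd\theta^2)$ is free, and each orbit meets $\Sigma\times\{1\}$ once, transversally. This identifies the quotient with $\Sigma$. The quotient metric is known as a \emph{Cheeger deformation} of $\hm$, see~\cite{Che73}. By \eqref{eq:quotient}, it equals
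\begin{equation}\label{eq:cheeger}
\hm-\frac{\varepsilon\,\hm(W,\cdot)^2}{1+\varepsilon\,\hm(W,W)},
\end{equation}
where $W$ is the action field on $\Sigma$. The following is well known.

\begin{lemma}\label{lem:cheeger}
If $\hm$ has $\sec>0$, then so does \eqref{eq:cheeger}.
\end{lemma}

\begin{proof}
The vector $\partial_\theta$ is not orthogonal to $V=W+\partial_\theta$. Hence every horizontal plane projects injectively to $T\Sigma$, and so has positive curvature in $\Sigma\times S^1$. Now apply \eqref{eq:oneill}.
\end{proof}

\subsection{Ricci flow}
Given a metric $\gm$ on $M$ and a $2$-plane $\sigma\subset T_pM$, set
\begin{equation*}
D(\gm,\sigma):=\frac{\dd}{\dd t}\Big|_{t=0}\sec_{\gm-2t\Ric_\gm}(\sigma).
\end{equation*}
Sectional curvature is a smooth function of the $2$-jet of the metric. Therefore $D(\gm,\sigma)$ depends only on the $4$-jet of $\gm$ at $p$, and it equals $\frac{\dd}{\dd t}\big|_{t=0}\sec_{\gm(t)}(\sigma)$ if $\gm(t)$ is a Ricci flow with $\gm(0)=\gm$.

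On closed manifolds, Ricci flow exists uniquely for a short time and preserves positive scalar curvature~\cite{Ham82}. It also depends continuously on the initial metric:

\begin{proposition}[{\cite[Thm.~A]{BGI20}}]\label{prop:cont}
Let $\gm_s$ be smooth metrics on a closed manifold, with $\gm_s\to\gm_0$ in $C^\infty$ as $s\searrow0$. If the Ricci flow $\gm_0(t)$ of $\gm_0$ exists on $[0,t_*]$, then so does the Ricci flow $\gm_s(t)$ of $\gm_s$ for all small $s$, and $\gm_s(t_*)\to\gm_0(t_*)$ in $C^2$.
\end{proposition}

\section{\texorpdfstring{A Cheeger deformation of $\C^2$}{A Cheeger deformation of flat space}}\label{sec:model}

Let $S^1$ act on the flat manifold $(\C^2\times S^1,|\dd z|^2+\dd\theta^2)$ by multiplication on both factors. The action field is $V=(iz,\partial_\theta)$, and the quotient metric on $\C^2$ is
\begin{equation*}
\gm_*=|\dd z|^2-\frac{\langle iz,\dd z\rangle^2}{1+|z|^2},
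\end{equation*}
where $\langle\cdot,\cdot\rangle$ is the real Euclidean inner product. Let $\sigma_*$ be the tangent plane at the origin to the real subspace $\R^2\subset\C^2$.

\begin{proposition}\label{prop:model}
We have $\sec_{\gm_*}(\sigma_*)=0$ and $D(\gm_*,\sigma_*)=-6$.
\end{proposition}

\begin{proof}
Let $x,v\in\R^2$. At the point $(x,1)\in\C^2\times S^1$, the vector $X=(v,0)$ is horizontal, so $\gm_*$ restricts to the Euclidean metric on $\R^2$. Moreover,
\begin{equation*}
\nabla_XV=(iv,0),\qquad \langle\nabla_XV,V\rangle=\langle x,v\rangle,\qquad |V|^2=1+|x|^2.
\end{equation*}
Summing \eqref{eq:oneill} over an orthonormal horizontal basis shows that $\Ric_{\gm_*}(v,v)$ is $3/|V|^2$ times the squared length of the horizontal part of $\nabla_XV$. That is, at $x$,
\begin{align*}
\Ric_{\gm_*}(v,v)&=\frac{3}{1+|x|^2}\left(|v|^2-\frac{\langle x,v\rangle^2}{1+|x|^2}\right)\\
&=3\big(|v|^2-|x|^2|v|^2-\langle x,v\rangle^2\big)+O(|x|^4).
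\end{align*}
Hence, up to terms of order $|x|^4$, the metric $k$ induced on $\R^2$ by $\gm_*-2t\Ric_{\gm_*}$, for $t$ and $x$ small, has components
\begin{equation*}
k_{11}=1-6t+6t(2x_1^2+x_2^2),\quad k_{22}=1-6t+6t(x_1^2+2x_2^2),\quad k_{12}=6t\,x_1x_2.
\end{equation*}

Complex conjugation preserves $\gm_*$, and hence also $\gm_*-2t\Ric_{\gm_*}$. Its fixed point set $\R^2$ is therefore totally geodesic for these metrics, and the curvature of $\sigma_*$ is the Gauss curvature of $k$ at the origin. As the first derivatives of $k$ vanish there,
\begin{equation*}
\sec_{\gm_*-2t\Ric_{\gm_*}}(\sigma_*)
=\frac{2\,\partial_1\partial_2k_{12}-\partial_2^2k_{11}-\partial_1^2k_{22}}{2\det k}\bigg|_{x=0}
=-\frac{6t}{(1-6t)^2}.\qedhere
\end{equation*}
\end{proof}

\section{Positively curved metrics near the model}\label{sec:metrics}

In this section, we construct families of metrics $\gm_s$, depending smoothly on $s\in[0,1]$, together with a tangent plane $\sigma$, such that
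\begin{equation}\label{eq:goal}
\sec_{\gm_s}>0\ \text{ for all } s\in(0,1],\qquad \sec_{\gm_0}(\sigma)=0,\qquad D(\gm_0,\sigma)<0.
\end{equation}

\subsection{\texorpdfstring{Metrics on $S^4$ and $\C P^2$}{Metrics on the four-sphere and complex projective plane}}
Let $F_s(z,w)$ be the left-hand side of \eqref{eq:Sigma}, and denote the level sets $\{F_s=1\}$ by $\Sigma^4_s\subset\C^2\times\R$ and $\Sigma^5_s\subset\C^2\times\C$. Setting $\lambda_s(z)=\sqrt{1+(1-s)(|z|^2+|z|^4)}$, we have
\begin{equation*}
F_s\big(z,\lambda_s(z)\,w\big)-1=\lambda_s(z)^2\,\big(|z|^2+|w|^2-1\big).
\end{equation*}
Thus these level sets are regular, and $(z,w)\mapsto(z,\lambda_s(z)w)$ identifies them with the unit spheres $S^4$ and $S^5$, smoothly in $s$. These identifications are equivariant for the free isometric circle actions
\begin{equation*}
\begin{aligned}
e^{i\alpha}\cdot(z,w,e^{i\theta})&=(e^{i\alpha}z,\,w,\,e^{i(\theta+\alpha)}) &&\text{on }\ \Sigma^4_s\times S^1,\\
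e^{i\alpha}\cdot(z,w)&=(e^{i\alpha}z,\,e^{i\alpha}w) &&\text{on }\ \Sigma^5_s,
\end{aligned}
\end{equation*}
where the hypersurfaces have the induced metrics and $S^1$ has the metric $\dd\theta^2$. The quotient metrics therefore form smooth families $\gm_s$, $s\in[0,1]$, on $S^4$ and $\C P^2$, respectively. They are real-analytic, and invariant under the action of $\mathsf U(2)$ on the variable $z$, which has cohomogeneity one.

\begin{proposition}\label{prop:dim4}
These families $\gm_s$ on $S^4$ and $\C P^2$ satisfy \eqref{eq:goal} for some $\sigma$.
\end{proposition}

\begin{proof}
If $s\in(0,1]$, then the Hessian of $F_s$ is positive-definite, since $|z|^6$ is convex. So $\Sigma_s^4$ and $\Sigma_s^5$ have definite second fundamental form, and hence $\sec>0$ by the Gauss equation. By Lemma~\ref{lem:cheeger} and \eqref{eq:oneill}, respectively, $\gm_s$ has $\sec>0$.

For $s=0$, let $f(z)=\sqrt{1-|z|^6}$. The maps sending $(z,e^{i\theta})$, with $|z|<1$, to
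\begin{equation*}
\big(z,f(z),e^{i\theta}\big)\in\Sigma^4_0\times S^1\qquad\text{and}\qquad \big(z,f(z)e^{i\theta}\big)\in\Sigma^5_0
\end{equation*}
are open embeddings, equivariant with respect to the action on $\C^2\times S^1$ in Section~\ref{sec:model}. They induce the metrics
\begin{equation*}
|\dd z|^2+(\dd f)^2+\dd\theta^2\qquad\text{and}\qquad|\dd z|^2+(\dd f)^2+f^2\,\dd\theta^2,
\end{equation*}
both of which are $|\dd z|^2+\dd\theta^2+O(|z|^6)$. By \eqref{eq:quotient}, it follows that $\gm_0=\gm_*+O(|z|^6)$ in the coordinate $z$ on the quotient. Thus $\gm_0$ and $\gm_*$ have the same $4$-jet at $z=0$, and Proposition~\ref{prop:model} gives \eqref{eq:goal} with $\sigma=\sigma_*$.
\end{proof}

\subsection{Metrics on other manifolds}\label{subsec:general}
The construction on $S^4$ can be carried out inside any small spherical cap. To obtain such a cap, we use the following known fact: \emph{if $M$ admits a metric with $\sec>0$ and $p\in M$, then $M$ admits a metric with $\sec>0$ that has constant curvature $1$ near $p$.} See B\"ar and Hanke~\cite[Epilogue~6.12]{BH22}, and also Spindeler~\cite[Cor.~1.6]{Spi}.

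\begin{proposition}\label{prop:general}
Every closed manifold $M^n$, $n\geq4$, that admits a metric with $\sec>0$ has a smooth family of metrics $\gm_s$ satisfying \eqref{eq:goal} for some $\sigma$.
\end{proposition}

\begin{proof}
Let $\gm$ be a metric as in the above fact. Writing a spherical cap as a graph, we identify a neighborhood of $p$ with a ball $B_{3\rho}\subset\R^n$ of radius $3\rho<1$, on which
\begin{equation*}
\gm=|\dd x|^2+q_1(r)^2\,\dd r^2,\qquad r=|x|,\quad q_1(r)=\frac{r}{\sqrt{1-r^2}}.
\end{equation*}
Let $\eta(r)$ be smooth and nondecreasing, with $\eta=0$ near $r=0$ and $\eta=1$ for $r\geq\rho$. Define
\begin{equation*}
q_0=(1-\eta)\,r^3+\eta\,q_1,\qquad q_s=(1-s)\,q_0+s\,q_1,\qquad \hm_s=|\dd x|^2+q_s(r)^2\,\dd r^2.
\end{equation*}
Since $q_1\geq r^3$, we have $q_0'\geq0$. The metric $\hm_s$ is that of the graph of the smooth function $x\mapsto\int_0^{|x|}q_s$, whose Hessian has eigenvalues $q_s'\geq s$ and $q_s/r\geq s$. So $\hm_s$ has $\sec>0$ for $s>0$. It equals $\gm$ for $r\geq\rho$, and we extend it by $\gm$ to all of $M$.

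Write $x=(z,y)\in\C^2\times\R^{n-4}$. Multiplication of $z$ by unit complex numbers is an isometric circle action on $(B_{3\rho},\hm_s)$, with action field $W=(iz,0)$, and $\hm_s(W,\cdot)=\langle iz,\dd z\rangle$. Choose a smooth function $\chi\colon M\to[0,1]$ supported in $B_{2\rho}$ with $\chi=1$ on $B_\rho$, and set
\begin{equation*}
\gm_s=\hm_s-\chi\,\frac{\varepsilon\,\langle iz,\dd z\rangle^2}{1+\varepsilon|z|^2}.
\end{equation*}
On the compact set $M\setminus B_\rho$, this metric is independent of $s$ and converges smoothly to $\gm$ as $\varepsilon\searrow0$. Fix $\varepsilon>0$ so that it has $\sec>0$ there. On $B_\rho$, it is the Cheeger deformation \eqref{eq:cheeger} of $\hm_s$, so it has $\sec>0$ for all $s>0$ by Lemma~\ref{lem:cheeger}.

Finally, $\hm_0=|\dd x|^2+O(r^6)$. In the coordinates $(\sqrt\varepsilon\,z,y)$, the metric $\gm_0$ thus has the same $4$-jet at $p$ as the product $\varepsilon^{-1}\gm_*+|\dd y|^2$. The flat factor does not affect $D$, and rescaling a metric by $c>0$ multiplies $D$ by $c^{-2}$. By Proposition~\ref{prop:model}, we conclude that $\sec_{\gm_0}(\sigma_*)=0$ and $D(\gm_0,\sigma_*)=-6\varepsilon^2<0$.
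\end{proof}

\section{Losing positivity}\label{sec:proof}

\begin{proof}[Proof of Theorems~\ref{thmA} and \ref{thmB}]
Take $\gm_s$ and $\sigma$ from Proposition~\ref{prop:dim4} for Theorem~\ref{thmA}, or from Proposition~\ref{prop:general} for Theorem~\ref{thmB}, and let $\gm_s(t)$ be the Ricci flow starting at $\gm_s$. By \eqref{eq:goal}, there is $t_*>0$ with $\sec_{\gm_0(t_*)}(\sigma)<0$. By Proposition~\ref{prop:cont}, we also have $\sec_{\gm_s(t_*)}(\sigma)<0$ for all sufficiently small $s>0$. For these $s$, the initial metric $\gm_s$ has $\sec>0$. Its scalar curvature stays positive along the flow, so $\gm_s(t_*)$ has positively curved planes as well.
\end{proof}

\begin{remark}
The value $-6$ in Proposition~\ref{prop:model} can be compared with Hamilton's ODE for the curvature operator~\cite{Ham86}. By \eqref{eq:oneill}, the curvature operator of $\gm_*$ at the origin is that of the Fubini--Study metric with $1\leq\sec\leq4$, minus the identity. Its eigenvalues are $(5,-1,-1)$ on $\wedge^2_+$, where $5$ corresponds to the K\"ahler form, and $(1,1,1)$ on $\wedge^2_-$. Under the ODE, each triple evolves by $a_i'=2(a_i^2+2a_ja_k)$. Since $\sigma_*$ is orthogonal to the K\"ahler form, its curvature $\frac12(-1+1)=0$ changes at the rate $\frac12(-18+6)=-6$. As pointed out in \cite[Rem.~5.1]{BK23}, an ODE computation of this kind does not by itself produce examples. The metric $\gm_*$ realizes this one with no contribution from the Laplacian term.
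\end{remark}

\end{document}
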